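\documentclass[12pt,a4paper]{article}
\usepackage{times}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\opt}{\text{\textsc{opt}}}
\newcommand{\alg}{\text{\textsc{alg}}}
\newcommand{\rr}{\rho^{\mathrm{rand}}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\spn}{span}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}
\title{Hitting Sets Online and Unique-Max Coloring\\ beyond $I$-type Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the online hitting set problem in a known hypergraph with $n$
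points. Even and Smorodinsky showed that if the hypergraph is closed
under unions of intersecting ranges, then one should stab each range by
its highest point in a unique-max coloring. They left open the cases of
arbitrary discs and of bounded VC-dimension.

Our main result extends their method to every hypergraph. If all the
Delaunay graphs of the hypergraph have at most $\delta$ edges per
vertex, then some unique-max coloring with $O(\delta\log n)$ colors
yields a deterministic algorithm with competitive ratio
$O(\delta\log(2\delta)\log n)$. This is optimal up to a factor of
$O(\log^2(2\delta))$. In particular, the deterministic competitive ratio
for points and arbitrary discs is $\Theta(\log n)$. A logarithmic ratio
for discs was previously known only for randomized algorithms.

We also settle the case of bounded VC-dimension. For all $2\le d\le n$,
the worst deterministic competitive ratio in VC-dimension $d$ is
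$\Theta(d\log^2(2n/d))$. A lower bound of $\Omega(\log^2 n)$ holds even
for randomized algorithms, and even if every two ranges share at most
one point. This removes the $\log\log$ factor from the known
unconditional lower bounds for online set cover with polynomially many
ranges.
\end{abstract}

\section{Introduction}

A hitting set of a hypergraph $H=(X,R)$ is a subset of $X$ that meets, or
\emph{stabs}, each range in $R$. In the online problem, $H$ is known from
the start, and the ranges that have to be stabbed are revealed one after
another. A point that has been chosen stays in the solution. We write
$\rho(H)$ for the best competitive ratio of a deterministic algorithm,
and put $n=|X|$ and $m=|R|$.

Alon et al.~\cite{AAA} proved that $\rho(H)=O(\log n\log m)$. This is
$O(\log^2 n)$ when the VC-dimension is bounded. Even and
Smorodinsky~\cite{ES} obtained logarithmic ratios for intervals,
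half-planes and unit discs. They asked whether $o(\log^2 n)$ is possible
for arbitrary discs, and whether bounded VC-dimension always allows a
logarithmic ratio or sometimes forces $\Omega(\log^2 n)$.

De, Singh and T\'oth gave deterministic algorithms with ratio
$O(\log n\log(2M))$ for discs with radii in $[1,M]$~\cite{DSTa}, and with
ratio $O(\log n)$ for axis-parallel squares~\cite{DSTb}. The closest work
to our main result is by Zhou, Cao and Zhang~\cite{ZCZ}. They gave a
\emph{randomized} algorithm with expected ratio $O(\delta\log n)$ against
an oblivious adversary, where $\delta$ is the density of the Delaunay
graphs of $H$ (Definition~\ref{def:density}). For discs, $\delta\le3$.
A logarithmic ratio for discs had also been announced in~\cite{BGK}, but
according to~\cite{ZCZ} that paper was retracted. To our knowledge, the
best deterministic bound for discs has remained $O(\log^2 n)$.

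\paragraph{Unique-max coloring.}
A coloring $c$ of $X$ is \emph{unique-max} if in each range the highest
color occurs once. The least possible number of colors is $\chi_{um}(H)$.
Such a coloring defines an online algorithm $\alg_c$, which answers an
unstabbed range with its highest point. Call $H$ \emph{$I$-type} if $R$
is closed under unions of intersecting pairs. The main theorem
of~\cite{ES} states that $\chi_{um}(H)-1\le\rho(H)\le\chi_{um}(H)$ for
$I$-type hypergraphs.

Both inequalities fail for general hypergraphs. The complete graph has
$\rho\le2$ and $\chi_{um}=n$. Adding a private point to each range of any
hypergraph gives $\chi_{um}\le2$ and does not decrease $\rho$.

\paragraph{Colorings of small load.}
The performance of $\alg_c$ is governed by the \emph{load} of $c$, which
counts the highest points of the ranges through a given point. For
$I$-type hypergraphs, $\rho(H)$ is exactly the minimum load
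(Proposition~\ref{prop:Itype}). Our main result (Theorem~\ref{thm:main})
is that every hypergraph has a unique-max coloring of load
$O(\delta\log(2\delta)\log n)$. The algorithm of~\cite{ZCZ} uses random
orders in which each point has a small expected load. We construct one
coloring in which all points have small load simultaneously.

\paragraph{Applications.}
Theorem~\ref{thm:main} gives optimal deterministic algorithms for discs,
pseudo-discs, and half-spaces in $\RR^3$. This answers the first question
of~\cite{ES} in the deterministic model in which it was posed.

\paragraph{Bounded VC-dimension.}
Density cannot be replaced by VC-dimension. We determine the worst
deterministic ratio for every VC-dimension $d\ge2$
(Theorem~\ref{thm:vc}). We also prove an $\Omega(\log^2n)$ bound for
randomized algorithms in VC-dimension two (Theorem~\ref{thm:rand}). This
answers the second question of~\cite{ES}.

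The latter bound improves on earlier work even without the restriction
on the dimension. For $m=n^{\Theta(1)}$, the known lower bounds were
$\Omega(\log^2n/\log\log n)$, due to Alon et al.~\cite{AAA} for
deterministic algorithms and to Levin~\cite{Lev} for randomized ones.
Korman~\cite{Kor} proved $\Omega(\log^2 n)$ for polynomial-time
algorithms, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$.
Table~\ref{tab} lists our results.

\begin{table}\centering\small
\caption{Worst-case competitive ratios (deterministic unless marked).}
\label{tab}
\begin{tabular}{|l|c|c|}
\hline
hypergraphs & this paper & previous results\\ \hline\hline
density $\delta$ & $O(\delta\log(2\delta)\log n)$ &
 $O(\delta\log^2n)$; randomized $O(\delta\log n)$\\ \hline
discs & $\Theta(\log n)$ & $O(\log^2n)$; randomized $\Theta(\log n)$\\ \hline
VC-dimension $d\ge2$ & $\Theta(d\log^2(2n/d))$ &
 $O(d\log^2 n)$; $\Omega(\log n)$ for fixed $d$\\ \hline
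VC-dimension $2$, randomized & $\Theta(\log^2n)$ &
 $O(\log^2 n)$; $\Omega(\log n)$\\ \hline
\end{tabular}
\end{table}

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:Itype}
revisits $I$-type hypergraphs. The main result is proved in
Section~\ref{sec:main} and applied in Section~\ref{sec:discs}.
Section~\ref{sec:vc} treats bounded VC-dimension and can be read
independently of Sections~\ref{sec:Itype}--\ref{sec:discs}.
Section~\ref{sec:disc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Ranges are nonempty, $R\ne\emptyset$, and $n\ge2$. We write $\log$ for
$\log_2$. A \emph{weight function} is a map $w:X\to\RR_{\ge0}$, and
$w(Y)=\sum_{y\in Y}w(y)$.

\paragraph{Competitive ratios.}
For a nonempty sequence $\sigma$ of ranges, $\alg(\sigma)$ is the set
chosen by the algorithm $\alg$, and $\opt(\sigma)$ is a smallest set that
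stabs $\sigma$. Let
$\rho_H(\alg)=\sup_\sigma\EE|\alg(\sigma)|/|\opt(\sigma)|$. The infimum
of $\rho_H(\alg)$ is denoted by $\rho(H)$ for deterministic algorithms
and by $\rr(H)$ for randomized ones. Thus $1\le\rr(H)\le\rho(H)$.

An algorithm may add any number of points in a step. It is \emph{lazy} if
it only responds to unstabbed requests, and does so with one point of the
request. Every algorithm can be made lazy at no extra cost: simulate it,
and take one of its points only when needed.

\paragraph{The load of a coloring.}
For a unique-max coloring $c$, let $\tp(r)$ be the point of highest color
in $r$. The following is a variant of the load used in~\cite{ZCZ}.

\begin{definition}
The \emph{load} of $c$ is
$\lambda(c)=\max_{x\in X}|\{\tp(r): x\in r\in R\}|$.
\end{definition}

\begin{proposition}\label{prop:load}
$\rho_H(\alg_c)=\lambda(c)$.
\end{proposition}
\begin{proof}
Each chosen point is the top of a range through a point of
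$\opt(\sigma)$. Hence $\rho_H(\alg_c)\le\lambda(c)$. Conversely, let $x$
attain the load, and take one range through $x$ for each possible top.
Request these ranges in nonincreasing order of the color of the top.
Since maxima are unique, no range contains an earlier top. So $\alg_c$
chooses $\lambda(c)$ points, while $x$ stabs the whole sequence.
\end{proof}

\paragraph{Density.}
The \emph{Delaunay graph} $G(Y)$ of a set $Y\subseteq X$ has vertex set
$Y$. Its edges are the two-element sets of the form $r\cap Y$ with
$r\in R$.

\begin{definition}\label{def:density}
The \emph{density} of $H$ is the least $\delta\ge1$ such that $G(Y)$ has
at most $\delta|Y|$ edges for every $Y\subseteq X$.
\end{definition}

\paragraph{VC-dimension and nets.}
A set $Y$ is \emph{shattered} if each of its subsets has the form
$r\cap Y$. The \emph{VC-dimension} is the largest size of a shattered
set. The Delaunay graph of a shattered set is complete, so the
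VC-dimension is at most $2\delta+1\le3\delta$. If the VC-dimension is at
most $d$, where $1\le d\le n$, then $m\le(en/d)^d$ by Sauer's
lemma~\cite{Sau}. We use the $\varepsilon$-net theorem in the following
form.

\begin{theorem}[\cite{HW,BEHW}]\label{thm:HW}
There is an absolute constant $c_0$ with the following property. Let
$\mu$ be a probability distribution on the points of a hypergraph of
VC-dimension at most $d$, where $d\ge1$, and let $0<\varepsilon\le1$. A
sample of at least $c_0(d/\varepsilon)\log(2/\varepsilon)$ independent
draws from $\mu$ stabs all ranges of measure at least $\varepsilon$ with
probability at least $15/16$.
\end{theorem}

\section{Special Case: $I$-type Hypergraphs}\label{sec:Itype}

In terms of load, the theorem of~\cite{ES} becomes an equality. The proof
uses their decomposition forest.

\begin{proposition}\label{prop:Itype}
If $H$ is $I$-type, then $\rho(H)=\min_c\lambda(c)$, where $c$ ranges
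over the unique-max colorings of $H$.
\end{proposition}
\begin{proof}
Proposition~\ref{prop:load} gives $\rho(H)\le\min_c\lambda(c)$. For the
converse, fix a lazy deterministic algorithm $\alg$ and let
$k=\lfloor\rho_H(\alg)\rfloor$. Since $H$ is $I$-type, the maximal ranges
contained in any given set are pairwise disjoint.

Build a forest whose roots are the maximal ranges of $H$. For a node $r$,
feed $\alg$ the ranges on the path from the root to $r$, and let $x_r$ be
the point that it chooses for $r$. The children of $r$ are the maximal
ranges contained in $r\setminus\{x_r\}$. The ranges along a path are
nested and arrive unstabbed, so a path has at most $k$ nodes. Nodes that
are not on a common path are disjoint, and hence the points $x_r$ are
distinct. Color $x_r$ by $k-\mathrm{depth}(r)\ge1$, and color all other
points by $0$.

A range $q$ lies in a root. If it lies in a node $r$ and avoids $x_r$,
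then it lies in a child of $r$. So there is a node $r\supseteq q$ with
$x_r\in q$. Every other point of positive color in $r$ was chosen at a
proper descendant of $r$, so $x_r$ is the unique maximum of $q$. Finally,
the nodes that contain a given point form a path. Hence the load is at
most $k$.
\end{proof}

\section{The Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
Every hypergraph $H$ with $n$ points and density $\delta$ has a
unique-max coloring $c$ with $O(\delta\log n)$ colors such that
\[
\rho(H)\le\rho_H(\alg_c)=\lambda(c)=O(\delta\log(2\delta)\log n).
\]
Moreover, if $|\opt(\sigma)|=k$, then
$|\alg_c(\sigma)|=O(\delta\log(2\delta)\cdot k\log(2n/k))$.
\end{theorem}

The coloring is built from sets $X=S_0,S_1,S_2,\ldots$ whose sizes
decrease geometrically, as is customary in conflict-free
coloring~\cite{ELRS}. Here, however, $S_{j+1}$ need not be a subset of
$S_j$. It is chosen to shield the points of $X$ from $S_j$: the ranges
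that pass through a point and avoid $S_{j+1}$ should cover few points of
$S_j$.

The next proposition, proved in Section~\ref{sec:tight}, shows that the
bound is optimal up to a factor of $O(\log^2(2\delta))$.

\begin{proposition}\label{prop:tight}
For all integers $\delta\ge2$ and $h\ge1$, there is a hypergraph with
$n=\delta^h$ points, density at most $\delta$, and
$\rho\ge(\delta-1)\log n/\log\delta$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Sampling and Nets}

We begin with a symmetry argument in the style of Clarkson and
Shor~\cite{CS}.

\begin{lemma}\label{lem:pair}
Let $N\ge0$, and draw $y_1,\ldots,y_{N+2}$ independently from a
distribution on $X$. The probability that some range contains $y_1,y_2$
and none of $y_3,\ldots,y_{N+2}$ is at most $3\delta/(N+1)$.
\end{lemma}
\begin{proof}
Call a pair of indices $\{i,j\}$ \emph{isolated} if some range contains
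$y_i$ and $y_j$, and contains $y_l$ for no other index $l$. The isolated
pairs with $y_i\ne y_j$ give distinct edges of the Delaunay graph of the
sample. Those with $y_i=y_j$ are pairwise disjoint. So at most
$(\delta+\frac12)(N+2)$ of the $\binom{N+2}2$ pairs are isolated, and the
lemma follows by symmetry.
\end{proof}

For fixed $\delta$, the next lemma follows from known results on
quasi-uniform sampling~\cite{Var,CGKS}. We give a proof along the same
lines because we need the dependence on $\delta$.

\begin{lemma}\label{lem:net}
There is a number $\nu=O(\delta\log(2\delta))$, $\nu\ge1$, such that for
every weight function $w$, some set of at most $\nu\,w(X)$ points stabs
all ranges $r$ with $w(r)\ge1$.
\end{lemma}

Let $\beta=\max\{128,\,12c_0\delta\log(96\delta)\}$. We first treat the
ranges at a single scale.

\begin{claim}\label{cl:scale}
If $w(X)\ge1$, then there are sets $T,Z\subseteq X$ with
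$|T|\le2\beta w(X)$ and $w(Z)\le w(X)/8$ such that every range $r$ with
$1\le w(r)\le2$ is stabbed by $T$ or satisfies $w(r\cap Z)\ge1/2$.
\end{claim}
\begin{proof}
Let $\Gamma(x)$ be the union of the ranges of weight at most $2$ that
contain $x$. Let $Y$ be a nonempty set of points of positive weight.
Apply Lemma~\ref{lem:pair} to the distribution $w/w(Y)$ on $Y$, with
$N=\lfloor w(Y)/4\rfloor$. A fixed range of weight at most $2$ avoids $N$
draws with probability at least $1/2$. Therefore
$\Pr[y_2\in\Gamma(y_1)]\le6\delta/(N+1)\le24\delta/w(Y)$, and some
$x\in Y$ has $w(\Gamma(x)\cap Y)\le24\delta$. By removing such points one
at a time, we list the points of positive weight as $x_1,x_2,\ldots$ so
that every set $U_i=\Gamma(x_i)\cap\{x_i,x_{i+1},\ldots\}$ has weight at
most $24\delta$.

Let $T$ consist of $\lceil\beta w(X)\rceil$ independent draws from
$w/w(X)$. Call $x_i$ \emph{bad} if some range $r$ that avoids $T$ has
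$w(r\cap U_i)\ge1/2$. This requires $w(U_i)\ge1/2$. In that case, by
Chebyshev's inequality, at least $\beta w(U_i)/2$ draws land in $U_i$,
except with probability $8/\beta\le1/16$. Given that many draws,
Theorem~\ref{thm:HW} applies to the restriction of $H$ to $U_i$, with
$d=3\delta$ and $\varepsilon=1/(2w(U_i))\ge1/(48\delta)$. Hence $x_i$ is
bad with probability at most $1/8$. Fix an outcome in which the set $Z$
of bad points has weight at most $w(X)/8$.

Suppose that $r$ avoids $T$ and that $1\le w(r)\le2$. If all listed
points of $r$ are bad, we are done. Otherwise let $x_i$ be the first
point of $r$ that is not bad. Since $r\subseteq\Gamma(x_i)$, we have
$w(r\setminus Z)\le w(r\cap U_i)<1/2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
If $w(X)<1$, the empty set works. Otherwise apply Claim~\ref{cl:scale} to
$2^{-k}w$ for each $k\ge0$ with $2^k\le w(X)$, obtaining $T_k$ and $Z_k$.
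The sets $T_k$ have total size at most $4\beta w(X)$. Define
$w'=\sum_k2^{1-k}w\cdot\mathbf 1_{Z_k}$, so that $w'(X)\le w(X)/2$. A
range with $2^k\le w(r)<2^{k+1}$ is stabbed by $T_k$ or has $w'(r)\ge1$.
Repeat with $w'$ in place of $w$ until the total weight is below $1$.
Altogether at most $8\beta w(X)$ points are used.
\end{proof}

\subsubsection{Shielding}

Fix a nonempty set $S\subseteq X$. For $x\in X$ and $T\subseteq X$, define
\[
\deg_S(x,T)=\bigl|\{s\in S:\ \text{some range contains $x$ and $s$ and
avoids $T$}\}\bigr|.
\]
The case $s=x$ is allowed. The degree cannot increase when $T$ grows, and
it is zero if $x\in T$. We bound it on average, then in the worst case,
and finally in an exponential sense.

\begin{lemma}\label{lem:avg}
For every distribution $\pi$ on $X$ and every $a>0$, there is a set $T$
with $|T|\le a|S|$ and $\sum_x\pi(x)\deg_S(x,T)\le12\delta/a$.
\end{lemma}
\begin{proof}
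Apply Lemma~\ref{lem:pair} with $N=\lfloor a|S|\rfloor$ to the average of
$\pi$ and the uniform distribution on $S$. Let
$T=\{y_3,\ldots,y_{N+2}\}$. For $x\in X$ and $s\in S$, we have
$\Pr[y_1=x,\,y_2=s]\ge\pi(x)/(4|S|)$. Hence
\[
\EE\sum_x\pi(x)\deg_S(x,T)\le4|S|\cdot\frac{3\delta}{N+1}\le
\frac{12\delta}a.\qedhere
\]
\end{proof}

Put $D=384\delta\nu$ and $A=768\delta\ln D$. Note that
$A=O(\delta\log(2\delta))$. The next proof uses the minimax theorem as in
the construction of stable lotteries~\cite{CJMW}, and then rounds by a
net as in~\cite{ERS}.

\begin{lemma}\label{lem:worst}
There is a set $T$ with $|T|\le|S|/8$ and $\deg_S(x,T)\le D$ for all
$x\in X$.
\end{lemma}
\begin{proof}
Let $a=1/(16\nu)$. Consider the finite zero-sum game in which one player
picks a set $U$ with $|U|\le a|S|$, the other picks $x\in X$, and the
first pays $\deg_S(x,U)$. By Lemma~\ref{lem:avg} and the minimax theorem,
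there is a random set $U$ with $|U|\le a|S|$ and
$\EE\deg_S(x,U)\le12\delta/a=D/2$ for every $x$.

Let $w(y)=2\Pr[y\in U]$, and let $T$ be given by Lemma~\ref{lem:net}.
Then $|T|\le2a\nu|S|=|S|/8$. A range that avoids $T$ has $w(r)<1$, so it
avoids $U$ with probability more than $1/2$. Thus each point counted by
$\deg_S(x,T)$ is counted by $\deg_S(x,U)$ with probability more than
$1/2$. It follows that $\deg_S(x,T)\le D$.
\end{proof}

\begin{lemma}\label{lem:exp}
For every distribution $\pi$ on $X$, there is a set $T$ with
$|T|\le|S|/2$ such that
\begin{enumerate}
\item[(i)] $\deg_S(s,T)\le768\delta$ for all $s\in S$, and
\item[(ii)] $\sum_x\pi(x)\,2^{\deg_S(x,T)/A}\le16$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with the set of Lemma~\ref{lem:worst}. Add the set given by
Lemma~\ref{lem:avg} for $a=1/8$ and the uniform distribution on $S$. The
average degree over $S$ is now at most $96\delta$, so at most $|S|/8$
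points of $S$ violate (i). Add these points as well. The resulting set
$T$ satisfies (i) and has at most $3|S|/8$ points.

Let $\Phi(T)$ denote the sum in (ii), and let $t=\log\Phi(T)$. At this
stage $t\le D/A\le D$. As long as $t>4$, do the following. Apply
Lemma~\ref{lem:avg} with
\[
\tilde\pi(x)=\frac{\pi(x)\,2^{\deg_S(x,T)/A}}{\Phi(T)},\qquad
a=\frac{96\delta}{At},
\]
and add the resulting set $T'$ to $T$.

The $\tilde\pi$-average of $\deg_S(x,T')$ is at most $At/8$. So the
points with $\deg_S(x,T')>At/2$ have $\tilde\pi$-measure at most $1/4$,
and they contribute at most $\Phi(T)/4$ to $\Phi(T\cup T')$. The other
points contribute at most $2^{t/2}\le\Phi(T)/4$. Hence each step
decreases $t$ by at least $1$. The values of $t$ at which a step is made
lie in $(4,D]$, so the sum of their reciprocals is at most $\ln D$. The
number of points added in these steps is therefore at most
$96\delta|S|\ln D/A=|S|/8$.
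\end{proof}

\subsubsection{The Coloring}

Let $S_0=X$. Given $S_0,\ldots,S_j$, put
\[
\ell_j(x)=\sum_{i<j}\deg_{S_i}(x,S_{i+1}).
\]
Let $S_{j+1}$ be the set given by Lemma~\ref{lem:exp} for $S=S_j$ and the
distribution proportional to $2^{\ell_j(x)/A}$. (If $S_j$ is empty, so is
$S_{j+1}$.) Then $|S_j|\le n/2^j$, so $S_L=\emptyset$ for
$L=\lfloor\log n\rfloor+1$. By (ii) and induction,
\begin{equation}\label{eq:pot}
\sum_{x\in X}2^{\ell_j(x)/A}\le16^j\,n\qquad(0\le j\le L).
\end{equation}

The \emph{level} of $x$ is the largest $j$ with $x\in S_j$. Join two
points of level $j$ if they lie in a common range that avoids $S_{j+1}$.
By (i), in which a point with a neighbor also counts itself, this graph
has maximum degree less than $K=\lceil768\delta\rceil$. Color it properly
with the colors $jK+1,\ldots,jK+K$. This defines a coloring $c$ of $X$
with at most $KL=O(\delta\log n)$ colors.

Let $j$ be the highest level that occurs in a range $r$. Then $r$ avoids
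$S_{j+1}$, so its points of level $j$ are pairwise joined and have
distinct colors. Hence $c$ is a unique-max coloring.

\subsubsection{Analysis of the Competitive Ratio}

If $x\in r$ and $\tp(r)$ has level $j$, then $r$ avoids $S_{j+1}$, and so
$\tp(r)$ is counted by $\deg_{S_j}(x,S_{j+1})$. Thus the ranges through
$x$ have at most $\ell_j(x)$ different tops of level below $j$. By
\eqref{eq:pot},
\[
\lambda(c)\le\max_x\ell_L(x)\le A(4L+\log n)\le5AL.
\]

Now let $|\opt(\sigma)|=k$ and $j=\lceil\log(n/k)\rceil$. By
\eqref{eq:pot} and convexity,
\[
\sum_{x\in\opt(\sigma)}\ell_j(x)\le kA\log(16^jn/k)\le5Akj.
\]
This bounds the number of chosen points of level below $j$. There are at
most $\sum_{i\ge j}n/2^i\le2k$ points of level $j$ or more. Hence
$|\alg_c(\sigma)|\le5Akj+2k$, and Theorem~\ref{thm:main} follows. \qed

\subsection{Proof of Proposition~\ref{prop:tight}}\label{sec:tight}

The points are the leaves of a complete $\delta$-ary tree of height $h$.
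A range consists of the leaves below a nonempty set of siblings.

Consider an edge $\{x,y\}$ of $G(Y)$. One possibility is that $x$ and $y$
are the only points of $Y$ in some subtree. Such edges form a matching.
Otherwise $x$ and $y$ are alone in two sibling subtrees. The subtree of
$x$ is then the largest one in which $x$ is alone, so $x$ is on at most
$\delta-1$ edges of this kind. Hence the density is at most $\delta$.

Against a lazy algorithm, the adversary starts at the root. It requests,
$\delta-1$ times, the leaves below those children that contain no chosen
point, and then descends to the remaining child. The requests are nested,
and the algorithm chooses $(\delta-1)h$ points. \qed

\section{Points and Discs}\label{sec:discs}

\begin{corollary}
For $n$ points and arbitrary discs in the plane, there is a deterministic
online hitting set algorithm with competitive ratio $O(\log n)$, and this
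is optimal. The same holds for points and a given family of pseudo-discs,
and for points and half-spaces in $\RR^3$.
\end{corollary}
\begin{proof}
Each family can realize the intervals of a line, for which
$\rho=\lfloor\log n\rfloor+1$~\cite{ES}. By Theorem~\ref{thm:main}, it
remains to check that the density is bounded.

For discs, draw the edges of $G(Y)$ as segments. By convexity, no edge
passes through a third point of $Y$. Suppose that two edges with four
distinct endpoints are cut out by discs with centers $o,o'$ and radii
$a,a'$. The affine function
$p\mapsto(\|p-o\|^2-a^2)-(\|p-o'\|^2-a'^2)$ is negative on the first edge
and positive on the second. So $G(Y)$ is planar and $\delta\le3$.

For pseudo-discs, the graphs $G(Y)$ are also planar~\cite{Kes}. In
$\RR^3$, half-spaces cut only $O(|Y|)$ two-element subsets from a set
$Y$~\cite{CS}.
\end{proof}

Shortest-path balls in graphs that exclude a fixed minor have bounded
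density as well~\cite{ZCZ}. So they too admit a deterministic
$O(\log n)$-competitive algorithm.

\section{Hypergraphs of Bounded VC-Dimension}\label{sec:vc}

\begin{theorem}\label{thm:vc}
For all $2\le d\le n$, the maximum of $\rho(H)$ over hypergraphs with $n$
points and VC-dimension at most $d$ is $\Theta(d\log^2(2n/d))$.
\end{theorem}

\begin{theorem}\label{thm:rand}
For every $n$, there is a hypergraph $H$ with $n$ points in which every
two ranges share at most one point and $\rr(H)=\Omega(\log^2n)$.
\end{theorem}

The hypergraph of Theorem~\ref{thm:rand} has VC-dimension at most two and
at most $n^2$ ranges. Dimension two is the smallest possible: in
dimension one Sauer's lemma gives $\delta\le2$, and
Theorem~\ref{thm:main} applies.

For both lower bounds we first construct a hard hypergraph with few
ranges. A general reduction then makes its VC-dimension small.

\subsection{Reducing the VC-Dimension}

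The following rounding procedure is a form of the potential argument of
Alon et al.~\cite{AAA}.

\begin{lemma}\label{lem:round}
Let $H$ have $m$ ranges, and let a weight function $z$ start at zero and
increase online. One can deterministically maintain a growing set $C$
with $|C|\le1+2z(X)$ that stabs every range $r$ with $z(r)>\ln(2m)$.
\end{lemma}
\begin{proof}
The potential
\[
\Psi=\frac1m\sum_{r:\,r\cap C=\emptyset}e^{z(r)}+2^{|C|}e^{-z(X)}
\]
is initially $2$. Process the increases one point at a time. Suppose that
$z(x)$ grows by $\Delta$ and we add $x$ to $C$ with probability
$1-e^{-\Delta}$. The expected value of the first term does not change.
The second term is multiplied in expectation by at most
$(1+\Delta)e^{-\Delta}\le1$. So one of the two decisions keeps
$\Psi\le2$, and we make that decision. Both assertions follow from
$\Psi\le2$.
\end{proof}

The next lemma is an online counterpart of the reduction of Kumar, Arya
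and Ramesh~\cite{KAR} for set cover with intersection one.

\begin{lemma}\label{lem:lift}
Let $H=(X,R)$ have $n_0$ points and $m_0$ ranges. Let $d\ge2$ and $Q\ge1$
be integers with
\begin{equation}\label{eq:Q}
Q^{d-1}\ge2^{11}\,n_0\,m_0^6\binom{n_0}{d}.
\end{equation}
Then there is a hypergraph $H'$ with $n_0Q$ points, in which every two
ranges share fewer than $d$ points, such that $\rho(H')\ge\rho(H)/5$ and
$\rr(H')\ge\rr(H)/5$. The VC-dimension of $H'$ is at most $d$.
\end{lemma}
\begin{proof}
The points of $H'$ are $X\times[Q]$. A \emph{lift} of $r\in R$ is a set
$\{(x,f(x)):x\in r\}$, where $f:r\to[Q]$. For $C'\subseteq X\times[Q]$,
let $z_{C'}(x)$ be the fraction of $\{x\}\times[Q]$ that belongs to $C'$.
Call the pair $(r,C')$ \emph{deficient} if $z_{C'}(r)\le\ln(2m_0)$ and
$z_{C'}(x)\le1/2$ for all $x\in r$. For such a pair, a uniformly random
lift of $r$ avoids $C'$ with probability
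\[
\prod_{x\in r}(1-z_{C'}(x))\ge4^{-z_{C'}(r)}\ge(2m_0)^{-2}.
\]

Draw $M=128n_0Qm_0^2$ independent lifts of each range. For a deficient
pair $(r,C')$, the expected number of lifts of $r$ that avoid $C'$ is at
least $32n_0Q$. By the Chernoff bound, this number is less than $16n_0Q$
with probability at most $e^{-4n_0Q}$. There are at most $4^{n_0Q}$
pairs. So with probability more than $1/2$, every deficient pair has at
least $16n_0Q$ such lifts.

Two draws \emph{conflict} if they share at least $d$ points. By
\eqref{eq:Q}, the expected number of conflicts is at most
$\frac12(m_0M)^2\binom{n_0}dQ^{-d}\le4n_0Q$. So with probability at least
$1/2$ there are at most $8n_0Q$ conflicts. Fix an outcome with both
properties, and delete one draw from each conflict. The remaining lifts
are the ranges of $H'$. Every deficient pair $(r,C')$ retains a lift of
$r$ that avoids $C'$. A shattered set of size $d+1$ would give two ranges
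with $d$ common points, so the VC-dimension is at most $d$.

Let an algorithm for $H'$ have ratio $\rho'$. We obtain an algorithm for
$H$ as follows. When $r$ arrives, feed all remaining lifts of $r$ to the
given algorithm in a fixed order, and let $C'$ be its current set. Choose
the points supplied by Lemma~\ref{lem:round} for $z=z_{C'}$, and all
points with $z_{C'}(x)>1/2$. The pair $(r,C')$ is not deficient, so $r$
is stabbed. At most $1+4|C'|/Q$ points are chosen.

The simulated input depends only on $\sigma$, and it is stabbed by
$\opt(\sigma)\times[Q]$. Hence the expected cost is at most
$1+4\rho'|\opt(\sigma)|\le5\rho'|\opt(\sigma)|$. The new algorithm is
deterministic if the given one is.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vc}}

\paragraph{The upper bound.}
We run the doubling algorithm of~\cite{AAA} with a suitable initial
weight. Let $g=2+d\ln(en/d)$. Then $g\ge d$, and $g>\ln(2m)$ by Sauer's
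lemma. If $g\ge n$, the trivial bound $\rho(H)\le n$ suffices.

Otherwise set $z(x)=g/n$ for all $x$. When $r$ arrives, double $z$ on $r$
for as long as $z(r)<g$ and all weights in $r$ are below $1$. Choose the
points supplied by Lemma~\ref{lem:round}, and all points of weight at
least $1$. This stabs $r$, and the total cost is at most $1+3z(X)$. Each
doubling adds less than $g$ to $z(X)$, and it doubles the weight of a
point of $\opt(\sigma)$ whose weight is below $1$. Hence
$z(X)\le g+g\,|\opt(\sigma)|\lceil\log(n/g)\rceil$, and the ratio is
$O(d\log^2(2n/d))$.

\paragraph{The lower bound.}
The adversary keeps many branches of a tree alive. It also keeps them
close together, so that few ranges are needed.

\begin{lemma}\label{lem:det}
Let $B$ be a power of $4$ and let $L\ge1$ be an integer. There is a
hypergraph with $n_0=B4^L$ points, at most $2^{40B}n_0$ ranges, and
$\rho\ge2BL$.
\end{lemma}
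\begin{proof}
The points are the leaves of a complete $4$-ary tree. For a set $V$ of
nodes of equal depth, listed from left to right as $v_1,\ldots,v_t$, let
$\spn(V)=\sum_{i<t}\mathrm{dist}(v_i,v_{i+1})$. Deleting a node from $V$
does not increase the span. The ranges are the sets $r(V)$ of leaves
below $V$, for all nonempty $V$ with $\spn(V)\le16B$. Such a set $V$ is
determined by the shortest walk through $v_1,\ldots,v_t$, which visits no
other node of that depth. The tree has fewer than $2n_0$ nodes, each of
degree at most $5$. So there are at most
$2n_0\sum_{i\le16B}5^i\le2^{40B}n_0$ ranges.

Fix a lazy deterministic algorithm. The adversary plays $L$ phases. At
the start of a phase it has a set $V$ of $B$ nodes of equal depth such
that $\spn(V)\le8B$ and $r(V)$ contains no chosen point. Initially $V$
consists of all nodes of depth $\log_4B$, and its span is less than $3B$.

Let $V'$ be the set of the $4B$ children of $V$. Then
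$\spn(V')=\spn(V)+2(4B-1)\le16B$. The adversary repeats the following
$2B$ times: request $r(V')$, and delete from $V'$ the node above the leaf
that the algorithm chooses. After this, $2B$ nodes remain. Their left
half or their right half has span at most $8B$, and this half starts the
next phase. The algorithm chooses $2BL$ points. The requests are nested,
so one point stabs them all.
\end{proof}

Let $L=\lfloor\log(n/d)/563\rfloor$. If $L=0$, then $\log(2n/d)=O(1)$,
and we take all nonempty subsets of $d$ points as ranges. Requesting the
unchosen points again and again shows that $\rho\ge d$.

Otherwise apply Lemma~\ref{lem:det} with the power of $4$ that satisfies
$dL/4<B\le dL$. Then
\[
n_0\le d\,8^L\le2^{4dL},\qquad m_0\le2^{44dL},\qquad
\binom{n_0}d\le(e\,8^L)^d\le2^{5dL}.
\]
The right side of \eqref{eq:Q} is at most $2^{280dL}$, so we may take
$Q=2^{560L}$. Lemma~\ref{lem:lift} gives a hypergraph with at most
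$d\,2^{563L}\le n$ points, VC-dimension at most $d$, and
$\rho\ge dL^2/10$. In both cases, add isolated points to reach exactly
$n$ points. \qed

\subsection{Proof of Theorem~\ref{thm:rand}}

\begin{lemma}\label{lem:randbase}
For every $b\ge1$, there is a hypergraph with $8^b$ points, $2^{O(b)}$
ranges, and $\rr\ge b^2/20$.
\end{lemma}

Given the lemma, \eqref{eq:Q} holds with $d=2$ and some $Q=2^{O(b)}$.
Lemma~\ref{lem:lift} then gives a hypergraph with $2^{O(b)}$ points,
pairwise intersections of size at most one, and $\rr\ge b^2/100$. Taking
$b=\Theta(\log n)$ and adding isolated points proves
Theorem~\ref{thm:rand}.

It remains to prove the lemma. The ranges are equality tests in the style
of Lund and Yannakakis~\cite{LY}. A random tag makes old points obsolete,
as in the tree products of Korman~\cite{Kor} and Levin~\cite{Lev}.
Levin's product uses a fresh coordinate of the points in each phase,
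which costs a $\log\log$ factor. We reuse a single coordinate in all
phases, by letting the hidden solution be a Hadamard codeword and
revealing only differences between its entries.

\paragraph{The hypergraph.}
Bit strings are added modulo $2$. The prefix of $x$ of length $j$ is
$x_{\le j}$, and $e_i$ is the $i$th unit vector.

For each $j\le b$, fix a family $\mathcal F_j$ of at most $b(b+2)2^b$
subsets of $\{0,1\}^j$ with the following property: if
$P,P'\subseteq\{0,1\}^j$ are disjoint and $|P|+|P'|\le b$, then some
$F\in\mathcal F_j$ avoids $P$ and contains $P'$. Such a family exists
because a random subset works for a given pair with probability at least
$2^{-b}$, and there are at most $2^{b(b+2)}$ pairs.

The points are the triples $(\alpha,\tau,x)$ of strings in $\{0,1\}^b$.
We call $\alpha$ the \emph{block} and $\tau$ the \emph{tag}. For all
$i,j\in[b]$, all $\alpha$ with $\alpha_i=0$, and all
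$\theta\in\{0,1\}^i$, $u\in\{0,1\}^j$ and $F\in\mathcal F_j$, there is a
range
\begin{multline*}
\{(\alpha,\tau,x):\ \tau_{\le i}=\theta,\ x_{\le j}\in F\}\\
\cup\ \{(\alpha+e_i,\tau,x):\ \tau_{\le i}=\theta,\ x_{\le j}+u\notin F\}.
\end{multline*}
These sets are nonempty, and there are $2^{O(b)}$ of them.

\paragraph{The input.}
Choose $\tau^*,v^1,\ldots,v^b\in\{0,1\}^b$ uniformly and independently.
The input has $b$ phases of $b$ rounds each. Round $j$ of phase $i$
requests, in a fixed order, all ranges with parameters $i$, $j$,
$\theta=\tau^*_{\le i}$ and $u=v^i_{\le j}$.

The $2^b$ points $(\alpha,\tau^*,\sum_l\alpha_lv^l)$ stab all requests.
Indeed, the last coordinates of the two such points in blocks $\alpha$
and $\alpha+e_i$ differ by $v^i$, so exactly one of them lies in each
range requested for these blocks in phase $i$.

\paragraph{The cost of an algorithm.}
Fix a deterministic algorithm. A point is \emph{live} in phase $i$ if its
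tag begins with $\tau^*_{\le i}$.

\begin{claim}\label{cl:pair}
Let $\alpha_i=0$, and let $N$ be the number of live points in blocks
$\alpha$ and $\alpha+e_i$ that the algorithm holds at the end of phase
$i$. Then $\EE N\ge b/5$.
\end{claim}
\begin{proof}
Write $v=v^i$. Let $C_j$ be the set of live points in these two blocks
that are held after round $j$, with $C_0$ referring to the start of the
phase. Thus $N=|C_b|$. For a set $C$ of such points, let
\[
P_j(C)=\{x_{\le j}:(\alpha,\tau,x)\in C\},\qquad
P'_j(C)=\{x_{\le j}+v_{\le j}:(\alpha+e_i,\tau,x)\in C\}.
\]
Put $M_j=|P_j(C_j)\cap P'_j(C_j)|$ and $p_j=|P_j(C_j)|+|P'_j(C_j)|$.

Suppose that $N\le b$ and $M_j=0$ for some $j\ge1$. Then some
$F\in\mathcal F_j$ avoids $P_j(C_j)$ and contains $P'_j(C_j)$. The
corresponding request of round $j$ is not stabbed, which is impossible.
Hence we always have
\begin{equation}\label{eq:force}
b\le N+\sum_{j=1}^bM_j.
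\end{equation}

Now condition on $\tau^*$, on $v^1,\ldots,v^{i-1}$ and on $v_{\le j-1}$.
This determines $C=C_{j-1}$, while the $j$th bit of $v$ is still uniform.
A string in $P_{j-1}(C)\cap P'_{j-1}(C)$ has $a\in\{1,2\}$ one-bit
extensions in $P_j(C)$ and $a'\in\{1,2\}$ in $P'_j(C)$. These numbers do
not depend on the new bit. The expected number of common extensions is
\[
aa'/2\le\tfrac12+(a-1)+(a'-1).
\]
The sum of $(a-1)+(a'-1)$ over these strings is at most
$|P_j(C)|+|P'_j(C)|-p_{j-1}\le p_j-p_{j-1}$. Each point chosen in round
$j$ creates at most one further common string. Therefore
\[
\EE M_j\le\tfrac12\EE M_{j-1}+\EE(p_j-p_{j-1})+\EE(|C_j|-|C_{j-1}|).
\]
Sum over $j$, and use $M_0\le|C_0|$ and $p_b\le N$. This gives
$\sum_{j=1}^b\EE M_j\le4\,\EE N$, and the claim follows from
\eqref{eq:force}.
\end{proof}

Let $Y_i$ be the total number of live points held at the end of phase
$i$, and let $Y_0=0$. The pairs $\{\alpha,\alpha+e_i\}$ partition the
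blocks, so $\EE Y_i\ge2^bb/10$ by Claim~\ref{cl:pair}. The $i$th bit of
$\tau^*$ is independent of the earlier phases. So the expected number of
points that were chosen before phase $i$ and are live in it is
$\EE Y_{i-1}/2$. The expected total cost is thus at least
\[
\sum_{i=1}^b\bigl(\EE Y_i-\tfrac12\EE Y_{i-1}\bigr)\ge
\tfrac12\sum_{i=1}^b\EE Y_i\ge2^b\,b^2/20.
\]
By averaging, the same bound holds for a randomized algorithm on some
fixed input. The optimum is at most $2^b$, and Lemma~\ref{lem:randbase}
follows. \qed

\section{Discussion}\label{sec:disc}

Three questions remain open.
\begin{enumerate}
\item For density $\delta$ and $n\ge\delta$, the worst deterministic
ratio lies between $\Omega(\delta\log n/\log(2\delta))$ and
$O(\delta\log(2\delta)\log n)$. What is the correct dependence on
$\delta$? In particular, is there always a coloring of load
$O(\delta\log n)$?
\item Theorem~\ref{thm:rand} determines the randomized ratio for every
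fixed VC-dimension $d\ge2$. What is this ratio when $d$ grows with $n$?
\item The hypergraphs of Section~\ref{sec:vc} are not geometric. What is
the competitive ratio for points and axis-parallel rectangles, which have
bounded VC-dimension but unbounded density?
\end{enumerate}

\begin{thebibliography}{BEHW89}\small

\bibitem[AAA+09]{AAA}
N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor.
The online set cover problem.
{\em SIAM Journal on Computing}, 39(2):361--370, 2009.

\bibitem[BEHW89]{BEHW}
A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.K. Warmuth.
Learnability and the Vapnik--Chervonenkis dimension.
{\em Journal of the ACM}, 36(4):929--965, 1989.

\bibitem[BGK26]{BGK}
S.~Bhore, A.~Gupta, and A.~Kumar.
Improved online hitting set algorithms for structured and geometric set
systems. arXiv:2603.14293, 2026.

\bibitem[CGKS12]{CGKS}
T.M. Chan, E.~Grant, J.~K\"onemann, and M.~Sharpe.
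Weighted capacitated, priority, and geometric set cover via improved
quasi-uniform sampling. In {\em Proc.\ SODA}, 2012.

\bibitem[CJMW20]{CJMW}
Y.~Cheng, Z.~Jiang, K.~Munagala, and K.~Wang.
Group fairness in committee selection.
{\em ACM Transactions on Economics and Computation}, 8(4), 2020.

\bibitem[CS89]{CS}
K.L. Clarkson and P.W. Shor.
Applications of random sampling in computational geometry, II.
{\em Discrete and Computational Geometry}, 4:387--421, 1989.

\bibitem[DST24]{DSTa}
M.~De, S.~Singh, and C.D. T\'oth.
Online hitting sets for disks of bounded radii. arXiv:2412.04646, 2024.

\bibitem[DST25]{DSTb}
M.~De, S.~Singh, and C.D. T\'oth.
Online hitting set for axis-aligned squares. Preprint, 2025.

\bibitem[ELRS03]{ELRS}
G.~Even, Z.~Lotker, D.~Ron, and S.~Smorodinsky.
Conflict-free colorings of simple geometric regions with applications to
frequency assignment in cellular networks.
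{\em SIAM Journal on Computing}, 33(1):94--136, 2003.

\bibitem[ERS05]{ERS}
G.~Even, D.~Rawitz, and S.~Shahar.
Hitting sets when the VC-dimension is small.
{\em Information Processing Letters}, 95(2):358--362, 2005.

\bibitem[ES12]{ES}
G.~Even and S.~Smorodinsky.
Hitting sets online and unique-max coloring. arXiv:1207.2598, 2012.

\bibitem[HW87]{HW}
D.~Haussler and E.~Welzl.
$\varepsilon$-nets and simplex range queries.
{\em Discrete and Computational Geometry}, 2:127--151, 1987.

\bibitem[KAR00]{KAR}
V.S.A. Kumar, S.~Arya, and H.~Ramesh.
Hardness of set cover with intersection 1.
In {\em Proc.\ ICALP}, LNCS 1853, 2000.

\bibitem[Kes20]{Kes}
B.~Keszegh.
Coloring intersection hypergraphs of pseudo-disks.
{\em Discrete and Computational Geometry}, 64:942--964, 2020.

\bibitem[Kor04]{Kor}
S.~Korman.
On the use of randomization in the online set cover problem.
Master's thesis, Weizmann Institute of Science, 2004.

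\bibitem[Lev26]{Lev}
R.~Levin.
An $\tilde\Omega(\log n\log m)$ information-theoretic lower bound for
randomized online set cover. arXiv:2609.20610, 2026.

\bibitem[LY94]{LY}
C.~Lund and M.~Yannakakis.
On the hardness of approximating minimization problems.
{\em Journal of the ACM}, 41(5):960--981, 1994.

\bibitem[Sau72]{Sau}
N.~Sauer.
On the density of families of sets.
{\em Journal of Combinatorial Theory, Series A}, 13:145--147, 1972.

\bibitem[Var10]{Var}
K.~Varadarajan.
Weighted geometric set cover via quasi-uniform sampling.
In {\em Proc.\ STOC}, 2010.

\bibitem[ZCZ26]{ZCZ}
M.~Zhou, Y.~Cao, and Z.~Zhang.
Optimal online hitting set for disks via Delaunay graphs.
arXiv:2611.31034, 2026.

\end{thebibliography}
\end{document}
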